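# Sharp Power and Efficiency Limits for an Engine with Coherent and Correlated Baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the best possible performance of a harmonic oscillator engine fuelled by weak collisions with atoms that have $\ell$ degenerate ground states. Guff et al. studied one family of Otto cycles for $\ell=2$, with coherence supplied free, and found that coherence helps only when it cools a bath. Here we optimise over all control protocols and over the states of the atoms, and we pay for restoring the atoms after use. For two given baths we obtain the maximum power in closed form. With the fuel paid for, single-atom coherence multiplies the attainable power by a factor between $(\ell+1)/2$ and $\ell$ at every efficiency. For clusters of correlated atoms we prove that no entanglement, squeezing or control takes the engine past a Curzon–Ahlborn curve fixed by the coupling and the atomic flux. Separable clusters approach the whole curve, and we determine how fast their maximum power converges.

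## I. Introduction

One aim of quantum thermodynamics is to establish which quantum features of a machine or its environment improve its performance, and by how much. Coherence between degenerate levels is a natural candidate, since it changes transition rates without changing energy. Scully et al. [1] showed that three-level atoms with ground-state coherence bring a cavity to a temperature different from that of their populations. The idea has been extended to many ground states [2,3] and to clusters of correlated atoms [4–6], whose coherences can heat, displace or squeeze the field.

Guff, Daryanoosh, Baragiola and Gilchrist [7] took this engine to finite time. They observed that coherence also sets the relaxation rate, and concluded that it is beneficial only when it lowers the temperature of a bath. They used an Otto cycle with a fixed driving protocol, optimised the stroke times numerically, and left larger degeneracies and correlated atoms open. More recently, Wang et al. [3] treated multilevel fuels quasistatically, and Amato et al. [8] compared finite-time cycles together with lower bounds on preparation costs. These works evaluate particular cycles. They do not identify the best engine, or the largest advantage that survives once coherence is paid for.

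Optimality results are available in other settings. Rapid Otto cycles maximise the power of two-level engines [9], and optimal cycles have been classified for finite-dimensional systems under fast driving [10]. An oscillator Otto cycle with thermal baths has the Curzon–Ahlborn efficiency [11] at maximum power and high temperature [12]. For that cycle Chun and Park [13], adapting a classical argument [14], derived a power–efficiency bound. Collective coupling and coherence in the working fluid can relax such trade-offs [15–17].

We solve the optimisation problem for the coherent-bath engine in the weak-collision limit used in [7]. Our first result is that a rapid Otto cycle is optimal among all protocols, including those that create non-Gaussian states. The proof relies on the minimum output entropy theorem of De Palma, Trevisan and Giovannetti [18]. The second is the exact net power–efficiency frontier for incoherent and for coherent single atoms. The third is a bound that holds for clusters of any size in any state of zero mean dipole, and that is sharp at every efficiency. Rapid Otto cycles and the Curzon–Ahlborn curve are familiar. Our contribution is to prove that nothing in this much larger class does better, and to identify the fuels that reach the limits.

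Section II describes the baths and the cost of restoring them. Section III defines the allowed cycles, and section IV treats the Otto cycle at finite speed. Section V contains the bounds on performance, and section VI optimises the fuel. The longer derivations are in the appendices.

## II. Interaction with the Bath

### A. Master equation

We set $\hbar=k_B=1$. The working fluid is an oscillator of frequency $\omega$. Each atom has a resonant excited state $|e\rangle$ and $\ell$ ground states $|g_j\rangle$, each coupled with strength $\Omega$. Only the bright superposition $|G\rangle=\ell^{-1/2}\sum_j|g_j\rangle$ takes part in the interaction.

The atoms arrive in independent clusters of $M$, in a joint state $\rho_R$ that we call the *fuel*. A cluster interacts for a time $\tau$, and one arrives every $M\tau$. All fuels are thus compared at the same atomic flux $1/\tau$. A collision is the unitary

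$$U=e^{-i\sqrt{\epsilon}\,V},\qquad V=a^\dagger L+aL^\dagger,\qquad L=\frac1{\sqrt M}\sum_{i=1}^M|G\rangle\langle e|_i, \tag{1}$$

with $\epsilon=M\ell\Omega^2\tau^2$. The model of [7] is the case $M=1$.

As there, we assume zero mean dipole, $\langle L\rangle=0$, and work in the weak-collision limit, taking $\Omega\to0$ at fixed $M$ and fixed states. We measure time in units of $1/\Gamma$ and power in units of $\Gamma$, where

$$\Gamma=\ell\Omega^2\tau. \tag{2}$$

Each cluster then advances time by $\epsilon$. Expanding (1) to second order gives

$$\dot\rho=E\,\mathcal D[a^\dagger]\rho+G\,\mathcal D[a]\rho-\tfrac12\langle L^2\rangle[a^\dagger,[a^\dagger,\rho]]-\tfrac12\langle L^{\dagger2}\rangle[a,[a,\rho]], \tag{3}$$

where $E=\langle L^\dagger L\rangle$, $G=\langle LL^\dagger\rangle$ and $\mathcal D[X]\rho=X\rho X^\dagger-\frac12\{X^\dagger X,\rho\}$. We call a fuel *block-diagonal* if it commutes with the energy of the cluster. The squeezing terms in (3) then vanish.

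For every fuel the mean photon number obeys

$$\frac{d\bar n}{dt}=E-\Delta\bar n,\qquad \Delta=G-E. \tag{4}$$

The centred photon number $m=\bar n-|\langle a\rangle|^2$ obeys the same equation. We write $x=\ln(G/E)$, so that $\omega/x$ is the apparent temperature [19]. For $\Delta>0$ the steady photon number is $n=E/\Delta=n(x)$, where $n(x)=1/(e^x-1)$.

### B. Relaxation rates

Correlations can make $E$ and $G$ of order $M$. Their difference, however, is a single-atom average:

$$\Delta=\langle[L,L^\dagger]\rangle=\frac1M\sum_i\big\langle|G\rangle\langle G|_i-|e\rangle\langle e|_i\big\rangle\le1. \tag{5}$$

We need finer estimates at a given $n$. Let $k$ count the excited atoms, and put $p=\langle k\rangle/M$. An *incoherent* fuel is one that is diagonal in the product basis built from $|e\rangle$ and $|g_j\rangle$. It has $E=p$ and $G=(1-p)/\ell$, so

$$1/\Delta=\ell+(\ell+1)n. \tag{6}$$

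For a general fuel, the Cauchy–Schwarz inequality gives $L^\dagger L\le k$. Hence $E\le\langle k\rangle$, and (5) gives $\Delta\le1-2p\le1-2E/M$. For $\Delta>0$ this reads

$$1/\Delta\ge1+2n/M. \tag{7}$$

Now let $|D_k\rangle$ be the symmetric state with $k$ atoms in $|e\rangle$ and the others in $|G\rangle$. For $x>0$ define

$$\rho_{M,x}\propto\sum_{k=0}^M e^{-xk}|D_k\rangle\langle D_k|. \tag{8}$$

Since $L$ connects neighbouring rungs of this ladder, $G/E=e^x$. Truncating a geometric distribution lowers its mean, so $\langle k\rangle\le n(x)$ and

$$\Delta=1-2\langle k\rangle/M\ge1-2n/M. \tag{9}$$

For $M=1$ we have $\Delta=\tanh(x/2)$, which saturates (7).

The state (8) is separable. Indeed, the projector onto the symmetric subspace is proportional to a mixture of product states, and (8) is its conjugate by the product operator $e^{-xk/2}$.

### C. Restoring the atoms

To pay for the fuel, we require that each spent cluster be returned to $\rho_R$, following the usual thermodynamics of repeated interactions [20]. This is done outside the cavity, one cluster at a time, using work and one of two reservoirs at temperatures $T_h>T_c$. Discarding the atoms and preparing fresh ones is a wasteful special case.

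Let $s$ be the entropy that the atoms lose in the cavity per unit time. By the Clausius inequality, the heat drawn from reservoir $b\in\{h,c\}$ satisfies

$$\dot Q_b\le T_b\,s. \tag{10}$$

In Appendix A we show that every block-diagonal fuel obeys

$$s\le x\,(E-\Delta m). \tag{11}$$

Both inequalities can be saturated without spending work on the atoms. Take the fuel (8) and choose $\omega=T_bx$. The fuel is then a Gibbs state restricted to the span of the $|D_k\rangle$, and collisions never leave that span. Thermalising within it, for instance by coupling to the reservoir through $L$, restores the cluster. The heat drawn is the energy given to the oscillator, $\omega(E-\Delta\bar n)$, which equals $T_bx(E-\Delta m)$ when $\langle a\rangle=0$. The same holds for ordinary thermal atoms, which realise (6).

## III. The Engine Cycle

A *cycle* is any finite sequence of the following strokes that returns the working fluid to its initial state.

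1. *Heat strokes.* The oscillator evolves under (3) with a fixed fuel, frequency and reservoir. All three may change from one stroke to the next.
2. *Work strokes.* The working fluid undergoes any operation that does not lower its entropy, in any time, and the energy exchanged is counted as work. This includes frequency changes, shortcuts to adiabaticity, non-Gaussian unitaries and dephasing.

All states have finite mean photon number. Our bounds do not depend on the number of strokes, so they also cover continuous driving obtained as a limit of short strokes.

The *gross* work treats the fuel as free, as in [7], and equals the sum of $\int\omega\,d\bar n$ over the heat strokes. The *net* work includes restoring the atoms. By the first law, the net power and efficiency are

$$P=\frac{Q_h+Q_c}{t_{\rm cycle}},\qquad \eta=\frac{Q_h+Q_c}{Q_h}. \tag{12}$$

We write $t_h$ and $t_c$ for the total durations of the heat strokes served by each reservoir, and $\eta_C=1-T_c/T_h$.

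## IV. The Finite Time Regime

Our bounds will be approached by Otto cycles acting on thermal states. We first check that this does not require instantaneous strokes.

### A. Work strokes

A shortcut to adiabaticity [21] changes the frequency between $\omega_h$ and $\omega_c$ in a finite physical time while preserving the populations. Let $t_W$ be the total duration of the two work strokes in our units. Their physical duration is $t_W/\Gamma$, so any fixed $t_W>0$ is feasible as $\Omega\to0$.

Reference [7] also subtracts a control cost [22] proportional to the inverse square of the physical duration. At fixed $t_W$ this cost is $O(\Gamma^2)$ and vanishes in the same limit. With or without it, we may take $t_W$ as small as we like.

### B. Heat strokes

Solving (4) for the steady cycle gives the number of quanta carried from the hot bath to the cold bath [7],

$$\delta n=\frac{2(n_h-n_c)}{\coth(\Delta_ht_h/2)+\coth(\Delta_ct_c/2)}. \tag{13}$$

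Put $t_Q=t_h+t_c$, choose $t_h/t_c=\sqrt{\Delta_c/\Delta_h}$, and define

$$J=\frac{n_h-n_c}{\big(\Delta_h^{-1/2}+\Delta_c^{-1/2}\big)^2}. \tag{14}$$

Using $1/z\le\coth z\le1/z+z/3$ and $\Delta_h,\Delta_c\le1$, we find

$$\frac1{(1+t_W/t_Q)(1+t_Q^2/48)}\le\frac{\delta n}{J\,t_{\rm cycle}}\le1. \tag{15}$$

For $t_Q=(24t_W)^{1/3}$ the left side exceeds $1-t_W^{2/3}$. Rapid Otto cycles therefore carry a current arbitrarily close to $J$.

## V. Performance

### A. The optimal protocol

Consider any collection of block-diagonal fuels, labelled by $\kappa$, with $\Delta_\kappa>0$. Give each a weight $v_\kappa\ge0$. In Appendix B we prove that **every cycle using these fuels satisfies**

$$\frac1{t_{\rm cycle}}\sum_{\text{heat strokes}}\int v\,(E-\Delta m)\,dt\ \le\ F\equiv\sup_{\kappa,\kappa'}\frac{(v_\kappa-v_{\kappa'})(n_\kappa-n_{\kappa'})}{\big(\Delta_\kappa^{-1/2}+\Delta_{\kappa'}^{-1/2}\big)^2}. \tag{16}$$

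By (15), Otto cycles approach $F$.

Take two given baths with $\omega_h>\omega_c$ and $n_h>n_c$, and set $v=\omega$. Since $\bar n\ge m$, the left side of (16) bounds the gross power. Therefore

$$\sup_{\text{all cycles}}P_{\rm gross}=\frac{(\omega_h-\omega_c)(n_h-n_c)}{\big(\Delta_h^{-1/2}+\Delta_c^{-1/2}\big)^2}. \tag{17}$$

This replaces the numerical search over stroke times in [7] by a global optimum.

### B. The effect of coherence

Reference [7] compares three pairs of baths with the same $n_h$ and $n_c$. One pair is incoherent (I), one has its hot bath heated by coherence (CH), and one has its cold bath cooled by coherence (CC). For a single atom with fixed populations $E$ is fixed, so $\Delta=E/n$ falls on heating and rises on cooling. Since (17) increases strictly with both rates, the optimal powers always satisfy $P^{\rm CH}<P^{\rm I}<P^{\rm CC}$.

This rule is specific to single atoms. For the fuel (8) at fixed $x$, the excited fraction $p\le n/M$ tends to zero as $M$ grows. Its populations alone would give a bath near zero temperature, so its photon number $n$ is due to coherence, as in [4,6]. Yet its rate tends to $1$, which exceeds the rate (6) of an incoherent bath with the same $n$. For large clusters, heating a bath by coherence therefore *increases* the optimal power (17).

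### C. Net power and efficiency

We now allow all fuels with $\langle L\rangle=0$, of any cluster size, including entangled and squeezed ones. In this subsection the working fluid may also contain an auxiliary system of finite entropy, such as the memory of a controller. It takes part in the work strokes but meets neither the atoms nor the reservoirs.

In Appendix C we prove that **every such cycle with positive net work satisfies**

$$P\le\frac{t_ht_c}{(t_h+t_c)\,t_{\rm cycle}}\;T_h\frac{\eta(\eta_C-\eta)}{1-\eta}\ \le\ \frac{T_h}{4}\,\frac{\eta(\eta_C-\eta)}{1-\eta}. \tag{18}$$

The right side is largest at $\eta=1-\sqrt{T_c/T_h}$. In physical units,

$$\Gamma P\le\frac{\ell\Omega^2\tau}{4}\big(\sqrt{T_h}-\sqrt{T_c}\big)^2. \tag{19}$$

The bound is independent of $M$. Superradiance can make the emission rate per atom grow with the cluster size, but the net work per atom stays bounded.

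The closest earlier result is that of Chun and Park [13], which concerns thermal baths and Otto cycles with Gaussian states. It is written in terms of frequency-dependent effective temperatures. At high temperature it takes the form of (18) with the larger prefactor $\min(t_h,t_c)/t_{\rm cycle}$, which is twice ours at the optimum $t_h=t_c$. We show below that the constant $1/4$ cannot be improved.

## VI. Optimising the Power

In this section the fuels are block-diagonal and there is no auxiliary system.

### A. Using coherence

Consider two classes of fuel: incoherent fuels, and single atoms with arbitrary ground-state coherence. Let $R(x)$ be the least value of $1/\Delta$ in the class. By section II,

$$R_{\rm inc}=\ell+(\ell+1)n(x),\qquad R_{\rm coh}=1+2n(x).$$

Let $J(x_h,x_c)$ be the current (14) with these rates, and put $\sigma_b=Q_b/(T_bt_{\rm cycle})$.

For any $\alpha_h,\alpha_c\ge0$, apply (16) with the weight $v=\alpha_bx$ for a fuel served by reservoir $b$. Fuels with $\Delta\le0$ have $s\le0$ by (11) and cannot lower the oscillator's entropy (Appendix B), so they may be treated as work strokes. Two fuels served by the same reservoir give a nonpositive term in (16), because $n(x)$ is decreasing. Equations (10), (11) and (16) thus give

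$$\alpha_h\sigma_h+\alpha_c\sigma_c\le\sup_{x_h,x_c>0}(\alpha_hx_h-\alpha_cx_c)\,J(x_h,x_c). \tag{20}$$

Conversely, an Otto cycle with $\omega_b=T_bx_b$ and the fuels of section II C approaches the point $(\sigma_h,\sigma_c)=(x_hJ,-x_cJ)$. Convex combinations of such points are approached by running each cycle for many periods in turn, since the transients of (4) contribute only bounded heat. Either coordinate can be lowered by wasting work as heat. A closed convex set with this last property is the intersection of its supporting half-planes with $\alpha_h,\alpha_c\ge0$, and these are exactly (20).

Hence **the closure of the attainable set of $(\sigma_h,\sigma_c)$ is the closed convex hull of the points $(x_hJ,-x_cJ)$ and all points below them.** Efficiency is constant along rays from the origin, so this set determines the greatest power $P(\eta)$ at each efficiency.

The ratio $R_{\rm inc}/R_{\rm coh}$ lies between $(\ell+1)/2$ and $\ell$ for every $x$, and therefore so does $J_{\rm coh}/J_{\rm inc}$. Both hulls contain the origin, and it follows that

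$$\frac{\ell+1}{2}\le\frac{P_{\rm coh}(\eta)}{P_{\rm inc}(\eta)}\le\ell\qquad\text{for all }0<\eta<\eta_C. \tag{21}$$

For three-level atoms, coherence raises the best net power by between 50% and 100% at every efficiency.

Since $R_{\rm coh}$ does not depend on $\ell$, the physical power $\Gamma P_{\rm coh}$ is exactly proportional to $\ell$, whereas $\Gamma P_{\rm inc}$ remains bounded. Taking $x_c/x_h=1+O(1/\ell)$ keeps the physical power finite with $\eta_C-\eta=O(1/\ell)$, in the spirit of [16,17]. Equation (18) shows that no fuel improves this scaling.

### B. Using correlations

Fix $0<\eta<\eta_C$ and put $r=(1-\eta)T_h/T_c>1$. Run the Otto cycle with the fuels (8), taking $x_h=M^{-1/3}$, $x_c=rx_h$ and $\omega_b=T_bx_b$. Its net efficiency is $1-\omega_c/\omega_h=\eta$. As $M\to\infty$, (9) shows that both rates tend to $1$, while $x_h(n_h-n_c)\to1-1/r$. The power therefore tends to

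$$\tfrac14(T_h-rT_c)\Big(1-\frac1r\Big)=\frac{T_h}{4}\,\frac{\eta(\eta_C-\eta)}{1-\eta}. \tag{22}$$

**The bound (18) is thus sharp at every efficiency.** It is approached with separable fuel and thermal oscillator states, and with no work spent on the atoms. Entanglement, squeezing and auxiliary systems cannot raise the limiting curve.

Finally, let $P_M$ be the greatest net power over all cycles with block-diagonal clusters of $M$ atoms. Appendix D shows that

$$P_M=\frac{(\sqrt{T_h}-\sqrt{T_c})^2}{4}\left[1-\frac14\Big(\frac{6c}{M}\Big)^{2/3}+o\big(M^{-2/3}\big)\right], \tag{23}$$

where $c=(T_h/T_c)^{1/4}+(T_c/T_h)^{1/4}$. The exponent reflects a compromise. Small $x$ removes the loss due to the discreteness of the oscillator, but it saturates the atoms and slows the relaxation.

## VII. Conclusion

The net value of a coherent bath lies in the relaxation rate it provides at a given apparent temperature. Incoherent atoms have $1/\Delta=\ell+(\ell+1)n$. Single-atom coherence lowers this to $1+2n$, and correlations lower it towards $1$, where (5) forbids further progress. For each of these three classes we have found the exact power–efficiency frontier over all protocols. Coherence keeps an advantage after its cost is paid, and with clusters it helps even when it heats the bath.

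The optimal values are suprema within the weak-collision model, with no cavity loss or atomic decoherence. For finite $M\ge2$ we have two-sided bounds and the asymptotic form (23), but not the exact frontier. Our proofs do not cover strong collisions, fuels with a mean dipole, or joint processing of different spent clusters. It would be interesting to know how far each of these can move the limit (18).

## Appendix A: Entropy of the Spent Atoms

Put $\delta a=a-\langle a\rangle$ and $\delta V=\delta a^\dagger L+\delta a\,L^\dagger$. The difference $V-\delta V$ acts only on the atoms, and its cross terms with $\delta V$ vanish on tracing out the oscillator. Up to a unitary on the atoms, a spent cluster is therefore in the state $\rho_R+\epsilon\mathcal K\rho_R+o(\epsilon)$, where

$$\mathcal K=(m+1)\mathcal D[L]+m\,\mathcal D[L^\dagger]-\tfrac12\langle\delta a^{\dagger2}\rangle[L,[L,\cdot\,]]-\tfrac12\langle\delta a^{2}\rangle[L^\dagger,[L^\dagger,\cdot\,]]. \tag{A1}$$

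Thus $s=\mathrm{Tr}[(\mathcal K\rho_R)\ln\rho_R]$. If $\rho_R$ is singular, populating its kernel only adds entropy, and this expression remains an upper bound, possibly equal to $-\infty$.

Write $\rho_R=\sum_ip_i|i\rangle\langle i|$. For any operator $X$, Jensen's inequality gives

$$\mathrm{Tr}[(\mathcal D[X]\rho_R)\ln\rho_R]=\sum_{ij}|\langle j|X|i\rangle|^2p_i\ln\frac{p_j}{p_i}\le\langle X^\dagger X\rangle\ln\frac{\langle XX^\dagger\rangle}{\langle X^\dagger X\rangle}. \tag{A2}$$

For a block-diagonal fuel, the last two terms of (A1) connect different energy blocks and do not contribute to $s$. Applying (A2) to $L$ and $L^\dagger$ gives

$$s\le(m+1)Ex-mGx=x(E-\Delta m),$$

which is (11).

If $E$ or $G$ vanishes, then either $s=-\infty$, or $s\le0$ and the oscillator's entropy does not change. Such strokes can be disregarded, here and in Appendix C.

## Appendix B: The Optimal Protocol

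Let $g(N)=(N+1)\ln(N+1)-N\ln N$ be the entropy of a thermal state with $N$ photons on average. To any state we assign the number $N=g^{-1}(S(\rho))$. Displacements preserve entropy, and thermal states maximise it at a given photon number, so $m\ge N$.

We use the following theorem [18]: *among all inputs of a given entropy, the thermal state minimises the output entropy of any one-mode phase-covariant Gaussian channel.* For a block-diagonal fuel, (3) generates such channels and maps thermal states to thermal states.

Within a heat stroke, let $y(t)$ solve $\dot y=E-\Delta y$ with $y(0)=N(0)$. Then

$$m(t)\ge y(t),\qquad N(t)\ge y(t). \tag{B1}$$

The first inequality holds because $m$ solves the same equation with $m(0)\ge y(0)$. The second is the theorem. In particular, a fuel with $\Delta\le0$ cannot lower $N$.

We now construct a potential, as in the verification method of optimal control. A cycle uses finitely many fuels, so we may assume that the collection is finite. Fix $F'>F$, noting that $F\ge0$, and define

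$$\phi(y)=\max\left\{0,\ \max_{\kappa:\,n_\kappa>y}\left[v_\kappa-\frac{F'}{\Delta_\kappa(n_\kappa-y)}\right]\right\}. \tag{B2}$$

This function is continuous, bounded and nonnegative. We claim that, for all $\kappa$ and all $y\ge0$,

$$\big(v_\kappa-\phi(y)\big)\,\Delta_\kappa(n_\kappa-y)\le F'. \tag{B3}$$

For $n_\kappa\ge y$ this is immediate. For $n_\kappa<y$ we must show that

$$\phi(y)\le v_\kappa+\frac{F'}{\Delta_\kappa(y-n_\kappa)}.$$

The entry $0$ in (B2) satisfies this because $v_\kappa\ge0$. For an entry $\kappa'$ with $n_{\kappa'}>y$, the definition of $F$ and the Cauchy–Schwarz inequality give

$$v_{\kappa'}-v_\kappa\le F'\,\frac{\big(\Delta_\kappa^{-1/2}+\Delta_{\kappa'}^{-1/2}\big)^2}{n_{\kappa'}-n_\kappa}\le\frac{F'}{\Delta_{\kappa'}(n_{\kappa'}-y)}+\frac{F'}{\Delta_\kappa(y-n_\kappa)},$$

as required.

Let $\Phi(y)=\int_0^y\phi$, which is nondecreasing. For a heat stroke of duration $t_1$, (B1) and (B3) give

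$$\begin{aligned}\int_0^{t_1}v(E-\Delta m)\,dt&\le\int_0^{t_1}v\,\dot y\,dt\\&\le F't_1+\Phi(y(t_1))-\Phi(y(0))\\&\le F't_1+\Phi(N(t_1))-\Phi(N(0)).\end{aligned}$$

Work strokes cannot lower $\Phi(N)$, and the cycle is closed. The changes in $\Phi(N)$ over the heat strokes therefore sum to at most zero. Summing over strokes and letting $F'\downarrow F$ proves (16).

## Appendix C: The Bound for Arbitrary Fuels

### 1. The atoms

At a given instant, choose a Bogoliubov mode $b=ua+wa^\dagger$, with $|u|^2-|w|^2=1$, such that $\langle\delta b^2\rangle=0$. Put $\nu=\langle\delta b^\dagger\delta b\rangle$. Then

$$V=b^\dagger\tilde L+b\tilde L^\dagger,\qquad\tilde L=uL-wL^\dagger,\qquad[\tilde L,\tilde L^\dagger]=[L,L^\dagger].$$

Equations (3), (4) and (A1) hold in this frame, with $\tilde E=\langle\tilde L^\dagger\tilde L\rangle$, $\tilde G=\tilde E+\Delta$ and the *same* $\Delta$. The last two terms of (A1) now vanish. With $\tilde x=\ln(\tilde G/\tilde E)$, (A2) gives

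$$s\le\tilde x\,(\tilde E-\Delta\nu). \tag{C1}$$

### 2. The working fluid

Let $\rho_{\rm G}$ be the Gaussian state with the same first and second moments as the oscillator state $\rho$. Its entropy is $g(\nu)$, and $D(\rho\|\rho_{\rm G})=g(\nu)-S(\rho)$.

Equation (3) generates Gaussian channels, so $\rho$ and $\rho_{\rm G}$ evolve under the same channel. Their relative entropy therefore cannot increase [23]. The mutual information $I$ with the auxiliary system cannot increase either, and the entropy $S_{\rm aux}$ of that system is constant. The entropy of the whole working fluid is

$$g(\nu)-D(\rho\|\rho_{\rm G})-I+S_{\rm aux}.$$

Its change $\delta S$ over a heat stroke is thus at least the change in $g(\nu)$.

In any fixed Bogoliubov frame,

$$\big(\nu+\tfrac12\big)^2=\big(\langle\delta b^\dagger\delta b\rangle+\tfrac12\big)^2-|\langle\delta b^2\rangle|^2.$$

Differentiating at the instant when $\langle\delta b^2\rangle=0$ gives $\dot\nu=\tilde E-\Delta\nu$. Hence

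$$\frac{dg(\nu)}{dt}=z\,(\tilde E-\Delta\nu),\qquad z=\ln(1+1/\nu). \tag{C2}$$

Here we may assume $\nu>0$. A zero of $\nu$ is either isolated, or the oscillator stays pure with $s\le0$.

### 3. Combining the estimates

For $\alpha,\alpha_0\ge0$, (C1) and (C2) give

$$\alpha s-\alpha_0\frac{dg}{dt}\le(\alpha\tilde x-\alpha_0z)(\tilde E-\Delta\nu).$$

If $\Delta\le0$, then $\tilde x\le0$ and the right side is nonpositive. If $\Delta>0$, then $\tilde E-\Delta\nu=\Delta[n(\tilde x)-n(z)]$. Since $4\sinh^2(\xi/2)\ge\xi^2$,

$$n(\tilde x)-n(z)=\int_{\tilde x}^{z}\frac{d\xi}{4\sinh^2(\xi/2)}=A\Big(\frac1{\tilde x}-\frac1z\Big)\quad\text{with }0<A\le1. \tag{C3}$$

Using $\Delta\le1$ and the inequality of arithmetic and geometric means, we obtain

$$\alpha s-\alpha_0\frac{dg}{dt}\le A\Delta\Big(\alpha+\alpha_0-\alpha\frac{\tilde x}{z}-\alpha_0\frac z{\tilde x}\Big)\le\big(\sqrt\alpha-\sqrt{\alpha_0}\big)^2. \tag{C4}$$

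Integrate (C4) over each heat stroke, with $\alpha=\alpha_h$ or $\alpha_c$ according to its reservoir. The changes $\delta S$ over the heat strokes sum to at most zero. With (10), this gives

$$\alpha_h\frac{Q_h}{T_h}+\alpha_c\frac{Q_c}{T_c}\le t_h\big(\sqrt{\alpha_h}-\sqrt{\alpha_0}\big)^2+t_c\big(\sqrt{\alpha_c}-\sqrt{\alpha_0}\big)^2.$$

Minimising over $\alpha_0$,

$$\alpha_h\frac{Q_h}{T_h}+\alpha_c\frac{Q_c}{T_c}\le\frac{t_ht_c}{t_h+t_c}\big(\sqrt{\alpha_h}-\sqrt{\alpha_c}\big)^2. \tag{C5}$$

The choice $\alpha_h=\alpha_c$ is the second law. If the net work is positive, it implies $Q_h>0$ and

$$r\equiv-\frac{Q_c/T_c}{Q_h/T_h}=\frac{1-\eta}{1-\eta_C}\ge1.$$

The case $r=1$ is excluded by letting $\alpha_h\downarrow\alpha_c$ in (C5), which would force $Q_h\le0$. For $r>1$, take $\alpha_h=r^2$ and $\alpha_c=1$. Then

$$\frac{Q_h}{T_h}\le\frac{t_ht_c}{t_h+t_c}\Big(1-\frac1r\Big)=\frac{t_ht_c}{t_h+t_c}\,\frac{\eta_C-\eta}{1-\eta}.$$

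Multiplying by $\eta T_h/t_{\rm cycle}$ proves (18).

## Appendix D: Finite Clusters

Apply the argument leading to (20) with $\alpha_b=T_b$ and the rate bound (7). Write $x_h=x$ and $x_c=rx$. Only $1<r<T_h/T_c$ gives a positive contribution, and

$$P_M\le\sup_{x,r}f(r)\,A\,B, \tag{D1}$$

where

$$f(r)=\tfrac14(T_h-rT_c)\Big(1-\frac1r\Big),\qquad A=\frac{n(x)-n(rx)}{1/x-1/(rx)},$$

$$B=\frac4{\big(\sqrt{1+2n_h/M}+\sqrt{1+2n_c/M}\big)^2}.$$

By (9) and (15), the fuels (8) give the same expression as a lower bound, with $1+2n/M$ replaced by $(1-2n/M)^{-1}$ whenever $2n_h<M$.

The function $f$ has a unique maximum at $r_*=\sqrt{T_h/T_c}$, where $f(r_*)=(\sqrt{T_h}-\sqrt{T_c})^2/4$. We also have $B\le1$, and (C3) gives $A\le(x/2)^2/\sinh^2(x/2)\le1$. By (22), $P_M\to f(r_*)$. Along any sequence of near-maximisers of (D1) we must therefore have $r\to r_*$, $x\to0$ and $n_h/M\to0$.

Put $\zeta=x\sqrt r$, and note that $c=\sqrt{r_*}+1/\sqrt{r_*}$. The expansion $n(x)=1/x-1/2+x/12+O(x^3)$ gives, along any such sequence,

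$$1-A=\frac{\zeta^2}{12}\big(1+o(1)\big),\qquad1-B=\frac{c}{M\zeta}\big(1+o(1)\big).$$

The same expansions hold for the lower bound. The sum $\zeta^2/12+c/(M\zeta)$ is least at $\zeta=(6c/M)^{1/3}$, where it equals $\frac14(6c/M)^{2/3}$. Together with $f(r)\le f(r_*)$, this gives the upper bound in (23). Choosing $r=r_*$ and this value of $\zeta$ gives the matching lower bound.
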